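\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\e{\mathrm{e}}
\newcommand\one{\mathbf{1}}
\newcommand\mm{\mathbf{m}}
\renewcommand\phi\varphi

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Prime factors of sums of proper divisors]{Sums of proper divisors with a given number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $s(n)=\sigma(n)-n$. Pollack and Troupe showed that $\omega(s(n))$ obeys the Erd\H{o}s--Kac law. We prove a local form of their theorem: for every integer $k\asymp\log\log x$, the number of $n\le x$ with $\omega(s(n))=k$ has the same order of magnitude as the number with $\omega(n)=k$. We also count the $n\le x$ with $\omega(s(n))\le k$, throughout the range $1\le k\ll\log\log x$, with an error the size of a single Poisson term. This gives the optimal rate of convergence to the normal law and the exact order of the large deviations. The proofs use a Bombieri--Vinogradov type theorem for $s(n)$ whose level does not decrease when $n$ is smooth, and four triperfect numbers, which get around the parity problem.
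\end{abstract}
\maketitle

\section{Introduction}
For a positive integer $n$, let $s(n)=\sigma(n)-n$ be the sum of its proper divisors and $\omega(n)$ the number of its distinct prime factors. A guiding principle in the study of $s$ is that its values ought to factor like ordinary integers.

For ordinary integers, the distribution of $\omega$ is understood at several levels of precision. Hardy and Ramanujan \cite{HR17} found its normal order, and Erd\H{o}s and Kac \cite{EK40} its Gaussian limit law. R\'enyi and Tur\'an \cite{RT58} obtained the optimal rate of convergence. The local theorem of Sathe and Selberg \cite{Sel54} shows in particular that, for fixed $K$ and $1\le k\le K\log\log x$,
\[ \#\{n\le x:\omega(n)=k\}\asymp \Pi_k(x),\qquad\text{where}\quad \Pi_k(x):=\frac{x}{\log x}\frac{(\log\log x)^{k-1}}{(k-1)!}. \]

The first two of these results have been carried over to $s(n)$. Troupe \cite{Tro15} showed that $\omega(s(n))$ has normal order $\log\log n$, and Fan \cite{Fan25} has given a weighted version. Pollack and Troupe \cite{PT23} proved the Erd\H{o}s--Kac law for $\omega(s(n))$, without a rate of convergence. The closest local estimate that we know of is Pollack's bound $O(x/\log x)$ for the number of $n\le x$ with $s(n)$ prime \cite{Pol14}.

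Here we take up the two finer questions. Our first theorem sharpens the main theorem of \cite{PT23} across the Sathe--Selberg range.

\begin{thm}\label{thm:main} Fix $K\ge2$. For large $x$, uniformly for integers $1\le k\le K\log\log x$,
\[ \#\{1<n\le x:\omega(s(n))\le k\}=\sum_{j=1}^{k}\Pi_j(x)+O_K(\Pi_k(x)). \]
\end{thm}

Our second concerns the individual counts $N_k(x):=\#\{1<n\le x:\omega(s(n))=k\}$.

\begin{thm}\label{thm:local} Fix $K\ge2$. For large $x$, uniformly for $K^{-1}\log\log x\le k\le K\log\log x$,
\[ N_k(x)\asymp_K\frac{x}{\log x}\frac{(\log\log x)^{k-1}}{(k-1)!}. \]
More generally, $N_k(x)\ll_K\Pi_k(x)$ for $1\le k\le K\log\log x$, and $N_k(x)\gg_K\Pi_{k-6}(x)$ for $7\le k\le K\log\log x$.
\end{thm}

\begin{cor}\label{cor} Let $x$ be large.
\begin{enumerate}
\item[(a)] Uniformly for real $\alpha$,
\begin{multline*} \frac1x\#\{1<n\le x:\omega(s(n))-\log\log x\le \alpha\sqrt{\log\log x}\}\\=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\alpha}\e^{-t^2/2}\,\mathrm{d}t+O\Big(\frac1{\sqrt{\log\log x}}\Big), \end{multline*}
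and the error term is best possible.
\item[(b)] For fixed $\kappa>1$, the number of $1<n\le x$ with $\omega(s(n))\ge\kappa\log\log x$ is
\[ \asymp_\kappa \frac{x}{(\log x)^{\kappa\log\kappa-\kappa+1}\sqrt{\log\log x}}. \]
For fixed $0<\kappa<1$, the same holds for the number with $\omega(s(n))\le\kappa\log\log x$.
\item[(c)] For all integers $a$ and $q\ge1$, the $n$ with $\omega(s(n))\equiv a\pmod q$ have lower density at least $c/q$, where $c>0$ is absolute.
\end{enumerate}
\end{cor}

Indeed, the numbers $\Pi_j(x)/x$ are Poisson probabilities, each $O(1/\sqrt{\log\log x})$. So (a) follows from Theorem \ref{thm:main}, the Berry--Esseen theorem and monotonicity; it is optimal because the left side has jumps of that size. Parts (b) and (c) follow from the two theorems and Stirling's formula.

As in \cite{PT23}, we write $n=mP$ with $P$ the largest prime factor of $n$, so that $s(n)=Ps(m)+\sigma(m)$. Varying $P$ alone, one can count the $n$ with $d\mid s(n)$ only for $d$ up to a power of $P$. This is too little for the upper tail, where $n$ with $P=x^{o(1)}$ cannot be ignored. We reach a fixed power of $x$ (Proposition \ref{prop:level}) by detecting $\sigma(n)\equiv n\pmod d$ with Dirichlet characters. Wirsing's theorem on the equation $\sigma(m)/m=\alpha$ controls two large factors of $m$ in mean square, and the method of Graham and Ringrose \cite{GR90} gives cancellation in the sum over $P$. We then compare $s(n)$ with an independent model, in the manner of Kubilius \cite{Kub64}, one range of primes at a time.

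The lower bound in Theorem \ref{thm:local} needs a different idea. Because of the parity problem, a sieve cannot by itself produce a prescribed value of $\omega$. But if $\sigma(\rho)=3\rho$ and $(n,\rho)=1$, then $s(\rho n)=\rho(3\sigma(n)-n)$. The linear sieve confines $\omega(3\sigma(n)-n)$ to four consecutive values, and there happen to be such $\rho$ with $3$, $4$, $5$ and $6$ distinct prime factors. Adjoining fixed factors to absorb the ambiguity of a sieve is a device familiar from work on consecutive integers \cite{HB84,GGPY11}.

One expects that $N_k(x)\sim\#\{n\le x:\omega(n)=k\}$ for $1\le k\le K\log\log x$. We do not prove this, and for $k=o(\log\log x)$ our upper and lower bounds do not match. Recent advances on parity and local laws, such as \cite{Ope26,And26}, concern fixed linear forms, whereas the coefficients $s(m),\sigma(m)$ are typically as large as a power of $x$.

\subsection*{Notation} The letters $p,P,\ell$ denote primes. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P^+(1)=1$, and $\omega(n;a,b)$ for the number of primes in $(a,b]$ dividing $n$. A \textsf{proper prime power} is $p^j$ with $j\ge2$. We put $\log_2x=\log\log x$ and $0^0=1$. With
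\[ E(N;l)=\max_{t\le N}\max_{(c,l)=1}\Big|\pi(t;l,c)-\frac{\pi(t)}{\phi(l)}\Big|, \]
we use the Bombieri--Vinogradov theorem in its standard weighted form
\begin{equation}\label{eq:BV} \sum_{l\le N^{0.47}}4^{\omega(l)}E(N;l)\ll_A N/(\log N)^A. \end{equation}

\section{Outline}
In this section we deduce Theorem \ref{thm:main} from two propositions. We take $K$ to be an integer and put $R=4K$. Implied constants, and the meaning of ``$x$ is large'', may depend on $K$ and on any parameter described as fixed. Let
\[ L=\log_2x,\qquad L_1=2L/3,\qquad L_2=L/3. \]
Choose powers of two $T\asymp(\log x)^{1/3}$ and $U\asymp L/\sqrt{\log L}$, and let $y=x^{1/T}$. A quantity is \textsf{negligible} if it is $O_A(x/(\log x)^A)$ for every $A$. We often use that a positive integer up to $x^3$ has at most $3T$ prime factors exceeding $y$, and that $x\e^{O(T)}y^{-1/3}$ is negligible.

For $u\in\{1,2,4,\dots,U\}$, let
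\[ \Omega_u=\{n=mP\le x:\ m>1,\ P>P^+(m),\ x^{1/(2u)}<P\le x^{1/u}\},\qquad \Omega=\bigcup_u\Omega_u. \]
A composite $n\le x$ outside $\Omega$ is either $x^{1/(2U)}$-smooth or divisible by the square of a prime exceeding $x^{1/(2U)}$. Since $U\log U/L\to\infty$, the standard upper bound for smooth numbers shows that the number of such $n$ is negligible.

Let $\varpi_\lambda(i)=\e^{-\lambda}\lambda^i/i!$ and $F_\lambda(i)=\sum_{j\le i}\varpi_\lambda(j)$, both being $0$ for $i<0$. Thus $\Pi_k(x)=x\varpi_L(k-1)$. For $0\le i\le R\lambda$ we have $\varpi_\lambda(i)\ge\e^{-O(\lambda)}$, so negligible errors are always acceptable, and
\begin{equation}\label{eq:ratio} \varpi_\lambda(i-j)\le(i/\lambda)^j\varpi_\lambda(i)\le R^j\varpi_\lambda(i)\qquad(j\ge0). \end{equation}

\begin{lem}\label{lem:poisson} Let $S$ be a random nonnegative integer with $\E[z^S]=\e^{\lambda(z-1)}G(z)$, where $G$ is entire and $|G(z)|\le M$ on $|z|=2R$. Then for $i\le R\lambda$,
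\[ \Prob(S=i)\le2M\varpi_\lambda(i),\qquad |\Prob(S\le i)-F_\lambda(i)|\le2M\varpi_\lambda(i). \]
If $S$ is an integer $c\ge0$ plus a finite sum of independent Bernoulli variables with means $\delta_j$, where $\sum\delta_j^2\ll1$, one may take $M\ll(2R)^c\exp\big((2R+1)|\lambda-\sum\delta_j|\big)$.
\end{lem}

\begin{proof} The numbers $\Prob(S=i)$ and $\Prob(S\le i)-F_\lambda(i)$ are the coefficients of $z^i$ in the products of $\e^{\lambda(z-1)}$ with $G(z)$ and with $(G(z)-1)/(1-z)$. As $G(1)=1$, both of the latter functions are entire and bounded by $M$ on $|z|=2R$. Their $j$th Taylor coefficients are thus at most $M(2R)^{-j}$ in modulus, and \eqref{eq:ratio} gives the two bounds. The last assertion follows from $|(1+\xi)\e^{-\xi}|\le\e^{|\xi|^2/2}$, valid for all complex $\xi$.
\end{proof}

We model the small prime factors of $s(mP)$ with $m$ held fixed. Put $g(m)=(m,\sigma(m))=(s(m),\sigma(m))$. The proportion of units $c$ modulo $p$ with $p\mid cs(m)+\sigma(m)$ is
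\[ \delta_m(p)=\begin{cases}1&\text{if }p\mid g(m),\\ 1/(p-1)&\text{if }p\nmid s(m)\sigma(m),\\ 0&\text{otherwise.}\end{cases} \]
Extend $\delta_m$ multiplicatively to squarefree integers. Let $V_m$ be a sum of independent Bernoulli variables with means $\delta_m(p)$, $p\le y$, and set
\[ \mathcal A_u(i)=\{n\in\Omega_u:\omega(s(n);1,y)=i\},\qquad X_u(i)=\sum_{mP\in\Omega_u}\Prob(V_m=i). \]

\begin{prop}\label{prop:small} Fix $B\ge2$. Uniformly in $u$ and in $0\le i\le KL$,
\[ X_u(i)\ll xB^{-u}\varpi_{L_1}(i),\qquad \sum_u\sum_{j\le i}X_u(j)=|\Omega|F_{L_1}(i)+O(x\varpi_{L_1}(i)). \]
Also, the number of $mP\in\Omega$ with $P^+(g(m))>y$ is $O(xy^{-1/3})$.
\end{prop}

Let $\mathcal D_u$ be the set of squarefree $d\le x^{1/100}$, including $d=1$, all of whose prime factors lie in $(y,x^{1/(100u)}]$.

\begin{prop}\label{prop:level} Put $r(d)=\#\{n\in\mathcal A_u(i):d\mid s(n)\}-X_u(i)/\phi(d)$. Then
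\[ \sum_{d\in\mathcal D_u}2^{\omega(d)}|r(d)| \]
is negligible, uniformly in $u$ and in $0\le i\le KL$.
\end{prop}

These are proved in \S\ref{sec:small} and \S\ref{sec:level}. To apply them, let $t$ run over $\frac12,1,2,4,\dots,T$. Let $D_t=D_t(n)$ be the product of the primes in $(y,x^{1/t}]$ dividing $s(n)$, and let $W_t=\omega(D_t)$. As $s(n)\le x^2$, at most $4t$ prime factors of $s(n)$ exceed $x^{1/(2t)}$. For comparison, select each prime $p\in(y,x^2]$ independently with probability $1/(p-1)$. Let $D_t'$ be the product of the selected primes up to $x^{1/t}$, and let $W_t'=\omega(D'_t)$. For $t\le T/2$ and $0\le j\le KL$, Mertens' theorem gives
\begin{equation}\label{eq:model} \Prob(W'_{2t}=j)\ll t\e^{-L_2}\frac{(L_2+O(1))^j}{j!}\ll t\varpi_{L_2}(j). \end{equation}

\begin{lem}\label{lem:sieve} Fix $B\ge2$ and put $C=(2BR^4)^{512}$. Let $0\le i,j\le KL$, $l\ge0$ and $t\le T/2$, and write $\mathcal A=\mathcal A_u(i)$, $X=X_u(i)$. Up to negligible errors, both of
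\begin{gather}
\#\{n\in\mathcal A:W_{2t}=j,\ D_t>x^{1/400}\},\label{eq:tail}\\
\#\{n\in\mathcal A:W_{2t}=j,\ W_t=j+l\}-X\Prob(W'_{2t}=j,\ W'_t=j+l)\label{eq:joint}
\end{gather}
are $O(XC^uB^{-t}\varpi_{L_2}(j))$. If $t<512u$, the condition on $D_t$ in \eqref{eq:tail} may be omitted.
\end{lem}

\begin{proof} Suppose first that $t\ge512u$; here we prove the bounds without the factor $C^u$. Let $d\in\mathcal D_u$ with $d\le x^{1/200}$, and let $\mathcal P$ be a set of primes in $(y,x^{1/t}]$ not dividing $d$. The fundamental lemma of the sieve \cite[Theorem 18.11]{Kou19} has relative error $O(\varsigma^{-\varsigma/2})$ when the level is the $\varsigma$th power of the sifting limit. Taking $\varsigma=t/200$, the number of $n\in\mathcal A$ with $s(n)$ divisible by $d$ and by no prime of $\mathcal P$ is
\begin{equation}\label{eq:FL} \frac{X}{\phi(d)}\prod_{p\in\mathcal P}\Big(1-\frac1{p-1}\Big)\big(1+O((2B)^{-t})\big)+O\Big(\sum_{d':\,dd'\in\mathcal D_u}|r(dd')|\Big). \end{equation}
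By Proposition \ref{prop:level}, the last term is negligible even after summation over $d$.

For \eqref{eq:tail} we use a decomposition going back to Erd\H{o}s \cite{Erd52}. Multiply the primes dividing $D_t(n)$ in increasing order until the product $d$ exceeds $x^{1/400}$. Then $d\le x^{1/200}$. Let $t'\ge t$ be the power of two with $x^{1/(2t')}<P^+(d)\le x^{1/t'}$. Every prime factor of $s(n)$ in $(y,x^{1/(2t')}]$ divides $d$, and the number $j'$ of these primes satisfies $j-4t'\le j'\le j$. By \eqref{eq:FL}, a given $t'$ therefore contributes
\[ \ll Xt'\e^{-L_2}\sum_d\prod_{p\mid d}\frac1{p-2}, \]
apart from a negligible error. Fix $\beta>0$ and put $\eta=\beta t'/\log x$, so that $1\le\e^{-\beta t'/400}d^\eta$. The sum of $p^\eta/(p-2)$ is at most $L_2+O(1)$ over $y<p\le x^{1/(2t')}$, and is $O(1)$ over $x^{1/(2t')}<p\le x^{1/t'}$. So the contribution is
\[ \ll Xt'\e^{-\beta t'/400}\sum_{j-4t'\le j'\le j}\varpi_{L_2}(j')\ll Xt'\e^{-\beta t'/400}R^{4t'}\varpi_{L_2}(j). \]
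With $\beta$ large enough, the sum over $t'\ge t$ is $O(XB^{-t}\varpi_{L_2}(j))$. The same argument, with independence in place of \eqref{eq:FL}, gives $\Prob(W'_{2t}=j,\ D'_t>x^{1/400})\ll B^{-t}\varpi_{L_2}(j)$.

For a possible value $d\le x^{1/400}$ of $D_t$, take $\mathcal P$ to be all the primes in $(y,x^{1/t}]$ not dividing $d$. Then \eqref{eq:FL} counts the $n\in\mathcal A$ with $D_t=d$, and its main term is $X\Prob(D'_t=d)$. Summing over the relevant $d$, and using \eqref{eq:model} and the two tail bounds, we obtain the estimate for \eqref{eq:joint}.

Now suppose that $t<t_0:=512u$. By what we have just proved and \eqref{eq:model}, the number of $n\in\mathcal A$ with $W_{2t_0}=j'\le KL$ is $O(Xt_0\varpi_{L_2}(j'))$, up to a negligible error. Since $W_{2t}=j$ forces $j-4t_0\le W_{2t_0}\le j$, the number with $W_{2t}=j$ is likewise $O(Xt_0R^{4t_0}\varpi_{L_2}(j))$. As $t_0R^{4t_0}\le C^uB^{-t}$, this and \eqref{eq:model} finish the proof.
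\end{proof}

\begin{lem}\label{lem:upper} We have $N_k(x)\ll\Pi_k(x)$ for $1\le k\le KL$.
\end{lem}

\begin{proof} Since $s(p)=1$, it suffices to count $n=mP\in\Omega$ with $n>x^{2/3}$ and $\omega(s(n))=k$. For these, $s(n)\ge\sqrt n>x^{1/3}$. Call such an $n\in\Omega_u$ \textsf{degenerate} if $P^+(s(n))\le x^{1/(512u)}$ and $D_{1/2}(n)\le x^{1/400}$.

If $n$ is degenerate, the radical of $s(n)$ is at most $y^kx^{1/400}\le x^{1/6}$, so some $p^j\parallel s(n)$ has $p^{j-1}\ge x^{1/(6k)}>y^4$. Hence $s(n)$ is divisible by a proper prime power $Q$ with $y^4<Q\le x^{1/(256u)}\le x/m$. If $(Q,g(m))>y$, then either $P^+(g(m))>y$ or $n$ is divisible by a proper prime power exceeding $y$. The number of such $n$ is negligible. Otherwise, $Q\mid Ps(m)+\sigma(m)$ confines $P$ to one residue class to a modulus at least $Q/y$, leaving $O(xy/(mQ))$ choices. The sum of this over $m$ and $Q$ is $O(x(\log x)/y)$, which is also negligible.

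If $n\in\mathcal A_u(i)$ is not degenerate, define $t\le T/2$ by $x^{1/(2t)}<P^+(s(n))\le x^{1/t}$. Either $t<512u$ or $D_t>x^{1/400}$. Moreover $i+W_{2t}=k-l$ with $1\le l\le4t$. Apply Lemma \ref{lem:sieve} with $B=2R^4$, and then Proposition \ref{prop:small} with $2C$ in place of $B$. Up to a negligible error, the number of these $n$ is
\[ \ll x\sum_tB^{-t}\sum_{1\le l\le4t}\ \sum_{i+j=k-l}\varpi_{L_1}(i)\varpi_{L_2}(j)=x\sum_tB^{-t}\sum_{1\le l\le4t}\varpi_L(k-l). \]
By \eqref{eq:ratio}, this is $O(x\varpi_L(k-1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] If $k\le L/2$, then $\sum_{j\le k}\Pi_j(x)\le2\Pi_k(x)$, and the theorem follows from Lemma \ref{lem:upper} and $N_0(x)=\pi(x)\ll\Pi_1(x)$. So let $k>L/2$, in which case $x\varpi_L(k)\asymp\Pi_k(x)$.

Take any $u$ and any $i\le k$. Write $h=k-i$, $\mathcal A=\mathcal A_u(i)$ and $X=X_u(i)$. Put $Z_t=W'_{1/2}-W'_t$ and
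\[ \Phi_t=\sum_{n\in\mathcal A}\Prob(Z_t\le h-W_t(n)). \]
Then $\Phi_{1/2}$ counts the $n\in\mathcal A$ with $\omega(s(n))\le k$, while $\Phi_T=|\mathcal A|\Prob(Z_T\le h)$. For $t\le T/2$,
\[ \Phi_t-\Phi_{2t}=\sum_{0\le j\le h}\sum_{l\ge0}c(j,l)\,\#\{n\in\mathcal A:W_{2t}=j,\ W_t=j+l\}, \]
where $c(j,l)=\Prob(Z_{2t}>h-j)-\Prob(Z_t>h-j-l)$. If each count is replaced by $\Prob(W'_{2t}=j,\ W'_t=j+l)$, the double sum vanishes, by independence and $W'_t+Z_t=W'_{2t}+Z_{2t}$. We may therefore replace each count by the difference \eqref{eq:joint}.

We have $|c(j,l)|\le1$, and also
\[ |c(j,l)|\le\Prob(Z_{2t}>h-j-l)\le(2R)^{j+l-h}\,\E[(2R)^{Z_{2t}}]\ll(2R)^{j+l-h}t^{2R}. \]
For $l\le4t$, use Lemma \ref{lem:sieve} with $B=2(2R)^4$. For $l>4t$ the count is zero, and \eqref{eq:model} shows that \eqref{eq:joint} is $O(Xt\varpi_{L_2}(j)/l!)$. Since $\sum_{j\le h}(2R)^{j-h}\varpi_{L_2}(j)\le2\varpi_{L_2}(h)$, we find that, up to a negligible error,
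\[ \Phi_t-\Phi_{2t}\ll XC^ut^{2R+1}2^{-t}\varpi_{L_2}(h). \]
Sum over $t$, note that $|\mathcal A|=X+r(1)$, and apply Lemma \ref{lem:poisson} to $Z_T$. Up to a negligible error,
\[ \#\{n\in\mathcal A_u(i):\omega(s(n))\le k\}=X_u(i)\big(F_{L_2}(k-i)+O(C^u\varpi_{L_2}(k-i))\big). \]
Now sum over $u$ and $i\le k$. By Proposition \ref{prop:small}, the errors total $O(x\varpi_L(k))$, and the main terms total
\[ \sum_{j\le k}\varpi_{L_2}(j)\sum_u\sum_{i\le k-j}X_u(i)=|\Omega|F_L(k)+O(x\varpi_L(k)). \]
Restoring the prime values of $n$,
\[ \#\{1<n\le x:\omega(s(n))\le k\}=xF_L(k)+\pi(x)(1-F_L(k))+O(x\varpi_L(k)). \]
The middle term is $O(x\varpi_L(k))$, since $\varpi_L(k)\ge1/\log x$ for $k\le L$, and $1-F_L(k)\le L\varpi_L(k)$ for $k>L$. Finally, $xF_L(k)=\sum_{j=1}^k\Pi_j(x)+x\varpi_L(k)$.
\end{proof}

\section{The small primes: Proof of Proposition \ref{prop:small}}\label{sec:small}
We replace the cofactor $m$ by a random integer. Fix $\beta>0$, and let $x^{1/U}\le v\le x$ and $0\le\eta\le\beta/\log v$. Let $\mm$ take each $v$-smooth value $m$ with probability $m^{\eta-1}/\mathcal Z$, where
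\[ \mathcal Z=\prod_{p\le v}(1-p^{\eta-1})^{-1}\asymp\log v. \]
The exponents of the primes in $\mm$ are independent, with $\Prob(p^j\mid\mm)=p^{j(\eta-1)}$ for $p\le v$. Note that $p^\eta\ll1$ for $p\le v$, and $\sum_{p\le v}(p^\eta-1)/p\ll1$.

Take $v=x^{1/u}$ and $\eta=\beta/\log v$. For given $m$, the number of $P$ with $mP\in\Omega_u$ is
\[ \ll\frac{\min\{x/m,v\}}{\log v}\le\frac{(x/m)^{1-\eta}v^\eta}{\log v}\ll x\e^{-\beta u}\frac{m^{\eta-1}}{\mathcal Z}. \]
With these parameters, then, every function $f\ge0$ satisfies
\begin{equation}\label{eq:transfer} \sum_{mP\in\Omega_u}f(m)\ll x\e^{-\beta u}\,\E[f(\mm)]. \end{equation}

Put $w=\sqrt L$ and $L_0=\log_2w$, so that $\e^{L_0}\asymp\log L$. Let $\nu(m)=\omega(m;1,w)$, and let $\gamma(m)$ be the number of primes exceeding $w$ that divide $g(m)$. Call $m>1$ \textsf{$C$-regular} if every prime $p\le w$ divides $\sigma(m)$ and
\begin{equation}\label{eq:regular} \sum_{\substack{p>L^C\\ p\mid\sigma(m)s(m)(3\sigma(m)-m)}}\frac1p\le1. \end{equation}
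The same sum over all $p>w$ is then $O_C(1)$. (The factor $3\sigma(m)-m$ is included for use in \S\ref{sec:lower}.) The next lemma quantifies familiar properties of typical integers; compare \cite{Pol14,LP15}.

\begin{lem}\label{lem:random} Fix $B\ge1$ and $C\ge3$. Uniformly in $v$ and $\eta$:
\begin{enumerate}
\item[(i)] $\Prob(p\mid g(\mm))\ll p^{-4/3}$ for $p>L^3$;
\item[(ii)] $\Prob(\mm\text{ is not $C$-regular})\ll L^{-C/3}$;
\item[(iii)] $\E[\zeta^{\nu(\mm)}B^{\gamma(\mm)}]\ll\e^{(\zeta-1)L_0}$ for $0\le\zeta\le B$.
\end{enumerate}
\end{lem}

\begin{proof} (i) If $p\mid\sigma(\mm)$, then $\mm$ is divisible by a prime $\ell\equiv-1\pmod p$, or by a proper prime power $\ell^j>p/2$ with $\ell\ne p$. By the Brun--Titchmarsh inequality, this event has probability $\ll L/p+p^{\eta-1/2}\ll p^{-1/3}$. It is independent of the event $p\mid\mm$, whose probability is $O(1/p)$.

(ii) If $p\le w$, the Siegel--Walfisz theorem shows that the primes $\ell\equiv-1\pmod p$ in $(y,v]$ have reciprocal sum $\gg\sqrt L$. If one of them exactly divides $\mm$, then $p\mid\sigma(\mm)$. Hence $\Prob(p\nmid\sigma(\mm))\le\exp(-c_0\sqrt L)$ for some constant $c_0>0$.

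For \eqref{eq:regular}, we discard three events: $P^+(\mm)\le y$; $\ell^2\mid\mm$ for some $\ell>y$; and $\log\mm>L^C\log x$. Their probabilities are $O(\log y/\log v)$, $O(1/y)$ and $O(L^{-C})$, the last because $\E[\log\mm]\ll\log v$. Now the primes $p>(\log x)^2$ contribute $o(1)$ to \eqref{eq:regular}, and $\mm=m'\ell$ with $\ell>y$ and $\ell\nmid m'$. Let $L^C<p\le(\log x)^2$ and $c\in\{1,3\}$. If $p\nmid\sigma(\mm)$ but $p$ divides
\[ c\sigma(\mm)-\mm=\ell(c\sigma(m')-m')+c\sigma(m'), \]
then $m'$ determines $\ell$ modulo $p$. Since $\Prob(\mm=m'\ell)\ll\Prob(\mm=m')/\ell$, this has probability $O(L/p)$ by Brun--Titchmarsh. We saw above that $\Prob(p\mid\sigma(\mm))\ll p^{-1/3}$. So off the discarded events, these $p$ make an expected contribution $\ll\sum_{p>L^C}p^{-4/3}\ll L^{-C/3}$ to \eqref{eq:regular}. Markov's inequality gives (ii).

(iii) If $P^+(g(\mm))\le L^3$, then $\gamma(\mm)\le\omega(\mm;w,L^3)$. By independence, this case contributes at most
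\[ \exp\Big((\zeta-1)\sum_{p\le w}p^{\eta-1}+B\sum_{w<p\le L^3}p^{\eta-1}\Big)\ll\e^{(\zeta-1)L_0}. \]
If $P^+(g(\mm))=p>L^3$, then $\zeta^{\nu(\mm)}B^{\gamma(\mm)}\le B^{\omega(\mm;1,p)}$, whose tenth moment is $\ll(\log p)^{O(1)}$. By (i) and H\"older's inequality, these cases contribute
\[ \ll\sum_{p>L^3}p^{-6/5}(\log p)^{O(1)}\ll L^{-1/2}\ll\e^{-L_0}. \qedhere \]
\end{proof}

The last assertion of Proposition \ref{prop:small} follows from \eqref{eq:transfer} and Lemma \ref{lem:random}(i). For the other two, put $\lambda=L_1-L_0$ and $\zeta=i/\lambda\le R$. Then
\begin{equation}\label{eq:tilt} \varpi_{L_1}(i)=\e^{-L_0}(1+L_0/\lambda)^i\varpi_\lambda(i)\asymp\e^{(\zeta-1)L_0}\varpi_\lambda(i). \end{equation}
For $1<m\le x$, set
\[ \varepsilon(m)=\Prob(V_m=i)+|\Prob(V_m\le i)-F_\lambda(i-\nu(m))|. \]
The variable $V_m$ is a constant, at most $\nu(m)+\gamma(m)$, plus a sum of Bernoulli variables with means $1/(p-1)$, taken over the $p\le y$ not dividing $s(m)\sigma(m)$. These means add up to $\lambda+O(\log L)$. Also $F_\lambda(i)-F_\lambda(i-\nu(m))\le R^{\nu(m)}\varpi_\lambda(i)$, by \eqref{eq:ratio}. So Lemma \ref{lem:poisson} gives
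\[ \varepsilon(m)\ll L^{C_0}(2R)^{\nu(m)+\gamma(m)}\varpi_\lambda(i), \]
with $C_0>0$ depending only on $K$.

Put $C=6(C_0+1)$. If $m$ is $C$-regular, we can do better. In that case $\delta_m(p)=\one_{p\mid m}$ for $p\le w$, and the means above add up to $\lambda+O(1)$. Applying Lemma \ref{lem:poisson} to $V_m-\nu(m)$ gives
\[ \varepsilon(m)\ll(2R)^{\gamma(m)}\varpi_\lambda(i-\nu(m))\le(2R)^{\gamma(m)}\zeta^{\nu(m)}\varpi_\lambda(i). \]
By Cauchy--Schwarz and Lemma \ref{lem:random},
\[ \E\big[\one_{\mm\text{ not $C$-regular}}\,L^{C_0}(2R)^{\nu(\mm)+\gamma(\mm)}\big]\ll L^{C_0-C/6}\e^{2R^2L_0}\ll\e^{-L_0}. \]
Combining these bounds with \eqref{eq:transfer}, Lemma \ref{lem:random}(iii) and \eqref{eq:tilt}, we get
\[ \sum_{mP\in\Omega_u}\varepsilon(m)\ll x\e^{-\beta u}\varpi_{L_1}(i). \]
With $\beta=\log B$, this proves the bound for $X_u(i)$. It also shows that
\[ \sum_u\sum_{j\le i}X_u(j)=\sum_{n\in\Omega}F_\lambda(i-\nu(n))+O(x\varpi_{L_1}(i)). \]
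The sum on the right is $|\Omega|\Prob(S\le i)$, where $S$ is the sum of $\nu(n)$, for $n$ uniform on $\Omega$, and an independent Poisson variable of mean $\lambda$. All but $O(x/\log x)$ integers up to $x$ lie in $\Omega$, and $\nu(n)\le w$ is periodic with period $\e^{O(w)}$. So on $|z|=2R$,
\[ \frac1{|\Omega|}\sum_{n\in\Omega}z^{\nu(n)}=\prod_{p\le w}\Big(1+\frac{z-1}p\Big)+O\Big(\frac1{\sqrt{\log x}}\Big)\ll|\e^{L_0(z-1)}|. \]
Lemma \ref{lem:poisson} now gives $\Prob(S\le i)=F_{L_1}(i)+O(\varpi_{L_1}(i))$, and Proposition \ref{prop:small} follows.

\section{Completion of the proof of Theorem \ref{thm:main}: Proof of Proposition \ref{prop:level}}\label{sec:level}
Write $H=x^{1/(100u)}$ and $\mathcal L=\exp((\log x)^{3/4})$, so that $\mathcal L=H^{o(1)}$. We begin with a character sum, which we treat by the method of Graham and Ringrose \cite{GR90}. Related estimates appear in \cite{CGZ26,FKM13}. We give the details because the number of differencing steps grows with $x$.

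\begin{lem}\label{lem:char} Let $\chi$ be a primitive character modulo $q\in\mathcal D_u$, where $q>H$. Let $e\le\mathcal L$ be coprime to $q$, and let $x^{1/(2u)}\le N\le x$. Then for every integer $c$,
\[ \sum_{\substack{P\le N\\ P\equiv c\ (\mathrm{mod}\ e)}}\chi(P+1)\overline\chi(P)\ll N\exp(-(\log x)^{9/10}). \]
\end{lem}

\begin{proof} Since $q\le H^u$ is $H$-smooth, grouping its primes greedily gives $q=q_0q_1\cdots q_{u-1}$ with $q_0>H$ and $1\le q_j\le H^2$ for all $j$. Put $q_u=e$ and $\Delta=H^{-1/2^{u+3}}$. As $u\le U=o(L)$, we have $2^u=(\log x)^{o(1)}$ and $\log(1/\Delta)=(\log x)^{1-o(1)}$. Write $\chi=\prod_{p\mid q}\chi_p$, where each $\chi_p$ is nonprincipal.

Consider any function $f=f_0f_1\cdots f_u$ on $\mathbb Z$, where $f_j$ has period $q_j$ and $|f_j|\le1$. Suppose that $f_0=\prod_{p\mid q_0}\vartheta_p$, where $\vartheta_p$ has period $p$ and $|\vartheta_p|\le1$. Call $p\mid q_0$ \textsf{good} if there are $\alpha\not\equiv\alpha'\pmod p$ with
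\[ \vartheta_p(b)=\chi_p(b-\alpha)\overline{\chi_p}(b-\alpha')\qquad\text{whenever }p\nmid b. \]
We claim that if the product of the good primes is at least $H^{1/2}$, then for every interval $I$,
\begin{equation}\label{eq:vdc} \sum_{b\in I}f(b)\ll\Delta|I|+uH^4. \end{equation}

At a cost of $O(uH^4)$, replace $f(b)$ by the average of $f(b+h_1q_1+\dots+h_uq_u)$ over $1\le h_1,\dots,h_u\le q_0$. For $j\ge1$ the factor $f_j$ does not depend on $h_j$, and $h_jq_j$ runs over all residues modulo $q_0$. Apply Cauchy--Schwarz $u$ times, the $j$th application duplicating $h_j$ and removing $f_j$. This bounds the $2^u$th power of the modulus of the average by $\prod_{p\mid q_0}G_p$, where
\[ G_p=\frac1{p^{u+1}}\sum_{\mathbf h\in\mathbb F_p^u}\sum_{b\in\mathbb F_p}\ \prod_{\boldsymbol\epsilon\in\{0,1\}^u}\mathcal C^{|\boldsymbol\epsilon|}\vartheta_p(b+\boldsymbol\epsilon\cdot\mathbf h)\in[0,1] \]
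is the $2^u$th power of the Gowers norm of $\vartheta_p$, and $\mathcal C$ is complex conjugation.

Let $p$ be good. For all but a proportion $2^{u+1}/p$ of the $\mathbf h$, no $\boldsymbol\epsilon\ne\mathbf 0$ has $\boldsymbol\epsilon\cdot\mathbf h\in\{0,\alpha'-\alpha\}$. For such $\mathbf h$, and apart from at most $2^u$ values of $b$, the product over $\boldsymbol\epsilon$ is $\chi_p$ evaluated at a polynomial in $b$ with at most $2^{u+1}$ distinct roots, of which $\alpha$ is a simple one. Weil's theorem \cite[Theorem 11.23]{IK04} bounds the complete sum of $\chi_p$ over such a polynomial by $2^{u+1}\sqrt p$. Hence $G_p\ll2^up^{-1/2}$, and so $G_p\le p^{-1/4}$, since $p>y$. Thus $\prod_pG_p\le H^{-1/8}=\Delta^{2^u}$, proving \eqref{eq:vdc}.

Let $\psi(l)=\chi(l+1)\overline\chi(l)\one_{l\equiv c\ (\mathrm{mod}\ e)}$. If $(a,q)=1$, then $f(b)=\psi(ab)$ has the above form with every $p\mid q_0$ good: take $\alpha=-1/a$ and $\alpha'=0$. If $(aa',q)=1$, then $f(b)=\psi(ab)\overline{\psi(a'b)}$ has the above form, and $p\mid q_0$ is good whenever $p\nmid a-a'$: take $\alpha=-1/a$ and $\alpha'=-1/a'$. When these coprimality conditions fail, $f=0$.

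Now let $x^{1/(3u)}\le N\le x$, so that $N^{1/3}>H^{11}$. Vaughan's identity \cite[Chapter 24]{Dav00} gives
\begin{multline*} \sum_{l\le N}\Lambda(l)\psi(l)\ll N^{1/3}+\log N\sum_{a\le N^{2/3}}\max_{I\subset[1,N/a]}\Big|\sum_{b\in I}\psi(ab)\Big|\\
+N^{1/2}(\log N)^3\max_{\substack{N^{1/3}\le M\le N^{2/3}\\ a\le N/M}}\bigg(\sum_{a'\le N/M}\max_{I\subset[M,2M]}\Big|\sum_{b\in I}\psi(ab)\overline{\psi(a'b)}\Big|\bigg)^{1/2}. \end{multline*}
By \eqref{eq:vdc}, the sum on $a$ in the first line is $O(\Delta N\log N)$. In the second line, the inner sum is $O(\Delta M)$ unless $(a-a',q_0)>H^{1/2}$. This exception occurs for at most $2^T(N/(MH^{1/2})+1)\ll\Delta N/M$ values of $a'$. So the whole expression is $O(\Delta^{1/2}N(\log N)^3)$. The lemma follows on removing the proper prime powers and summing by parts, with the terms below $x^{1/(3u)}$ estimated trivially.
\end{proof}

\subsection{Reduction to character sums} Let $J=\lfloor L^2\rfloor$. From now on in this section, $e$ runs over the squarefree $y$-smooth integers with $\omega(e)\le J$, so that $e\le\mathcal L$, while $d$ and $q$ run over $\mathcal D_u$. For every integer $V\ge0$, the Bonferroni inequalities give
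\[ \bigg|\one_{V=i}-\sum_{i\le j<J}(-1)^{j-i}\binom ji\binom Vj\bigg|\le2^J\binom VJ. \]
Using this with $V=\omega(s(n);1,y)$ and with $V=V_m$, we get
\[ |r(d)|\le\sum_e2^{\omega(e)}|r(d,e)|+\frac{2^{J+1}}{\phi(d)}\sum_{mP\in\Omega_u}\E\binom{V_m}J, \]
where
\[ r(d,e)=\#\{n\in\Omega_u:de\mid s(n)\}-\frac1{\phi(d)}\sum_{mP\in\Omega_u}\delta_m(e). \]
Here $\E\binom{V_m}J\le4^{-J}\E[5^{V_m}]\ll4^{-J}5^{\omega(m)}(\log x)^4$. Since $\sum_{n\le x}5^{\omega(n)}\ll x(\log x)^4$ and $\sum_d2^{\omega(d)}/\phi(d)\ll(\log x)^2$, it suffices to prove that $\sum_{d,e}2^{\omega(de)}|r(d,e)|$ is negligible.

Define
\[ Y_q(n)=\sum_{\substack{\chi\bmod q\\ \text{primitive}}}\chi(\sigma(n))\overline\chi(n),\qquad \xi_d(n)=\frac1{\phi(d)}\sum_{q\mid d}Y_q(n). \]
These are multiplicative in $q$ and $d$ respectively. If $p\nmid n\sigma(n)$, then $Y_p(n)=(p-1)\one_{p\mid s(n)}-1$ and $\xi_p(n)=\one_{p\mid s(n)}$. Otherwise $Y_p(n)=0$ and $\xi_p(n)=1/(p-1)$. It follows that
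\[ \sum_d2^{\omega(d)}|\xi_d(n)-\one_{d\mid s(n)}| \]
is always at most $\e^{O(T)}$. If no prime in $(y,H]$ divides $(n,\sigma(n))$, it is at most $3^{2T}((1+2/(y-1))^{3T}-1)\le\e^{O(T)}/y$. A prime in $(y,H]$ dividing $(n,\sigma(n))$ divides $g(m)$ or $(m,P+1)$. By Proposition \ref{prop:small} and a trivial count, such a prime exists for only $O(xy^{-1/3}+x(\log x)/y)$ values of $n\in\Omega_u$. Also $\sum_{e\mid s(n)}2^{\omega(e)}\le\exp(O(L^3))\le\e^{O(T)}$.

We may therefore replace $\one_{d\mid s(n)}$ by $\xi_d(n)$ in $r(d,e)$, with a negligible total error. Put
\[ S(q,e)=\sum_{n\in\Omega_u,\ e\mid s(n)}Y_q(n). \]
Summing over $d/q$ costs a factor $O((\log x)^2)$, so it remains to show that
\begin{equation}\label{eq:goal} \sum_e2^{\omega(e)}\Big|S(1,e)-\sum_{mP\in\Omega_u}\delta_m(e)\Big|+\sum_e\sum_{q>1}\frac{2^{\omega(qe)}}{\phi(q)}|S(q,e)| \end{equation}
is negligible.

\subsection{Small conductors} Let $1\le q\le x^{1/(10u)}$. For given $m$, the prime $P$ runs over an interval $I_m\subset(x^{1/(2u)},x/m]$. If this is nonempty, then $qe\le(x/m)^{1/3}$. With $e'=e/(e,g(m))$, the condition $e\mid s(mP)$ selects at most one coprime class for $P$ modulo $e'$.

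For $p\mid q$, view $Y_p(mP)$ as a function of $P\in(\mathbb Z/p\mathbb Z)^\times$. The sum of its absolute values is at most $2(p-1)$. Its mean $\mu_m(p)$ is $0$ if $p\mid m\sigma(m)$, and is $\one_{p\nmid s(m)}-\frac{p-2}{p-1}$ otherwise. Extending $\mu_m$ multiplicatively,
\[ \sum_{P\in I_m,\ e\mid s(mP)}Y_q(mP)=\delta_m(e)\mu_m(q)\sum_{P\in I_m}1+O\big(2^{\omega(q)}\phi(q)E(x/m;qe')\big). \]
As $e/e'$ divides $m$, the error terms contribute to \eqref{eq:goal}
\[ \ll\sum_{m\le x^{1-1/(2u)}}5^{\omega(m)}\sum_{l\le(x/m)^{1/3}}4^{\omega(l)}E(x/m;l). \]
This is negligible by \eqref{eq:BV}, because $\log(x/m)\ge\sqrt{\log x}$.

For $q=1$, the main terms are exactly those subtracted in \eqref{eq:goal}. For $q>1$, we use that $|\mu_m(p)|\le1$ always, and $|\mu_m(p)|\le1/(p-1)$ when $p\nmid s(m)$. Hence $\sum_{q>1}2^{\omega(q)}|\mu_m(q)|/\phi(q)\ll T/y$. Since $\sum_e2^{\omega(e)}\delta_m(e)\ll3^{\omega(m)}(\log x)^2$, these main terms are also negligible in total.

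\subsection{Large conductors} Now let $q>x^{1/(10u)}$, which forces $u>10$. For each $n\in\Omega_u$ and each $e$, we have $\sum_q2^{\omega(qe)}|Y_q(n)|/\phi(q)\le\e^{O(T)}$. There are at most $\mathcal L$ values of $e$. So with $\epsilon=\mathcal L^{-2}$, we may discard any $O(\epsilon xL)$ values of $n$.

Given $n=mP\in\Omega_u$, multiply the prime powers exactly dividing $m$, in increasing order of the primes, until the product $m_1$ exceeds $x^{1/4}$. Put $m_2=m/m_1$. This succeeds, with $m_2>x^{1/4}$, unless $n\le x^{9/10}$ or $n$ is divisible by a proper prime power exceeding $x^{1/10}$. We discard the $O(x^{19/20})$ values of $n$ for which it fails. The others correspond bijectively to triples $(m_1,m_2,P)$ satisfying conditions on each variable separately, together with
\begin{equation}\label{eq:cross} P^+(m_1)<P^-(m_2),\qquad P^+(m_2)<P,\qquad m_1m_2P\le x. \end{equation}

Given $e$, classify the triples by the intervals $((1+\epsilon)^j,(1+\epsilon)^{j+1}]$ containing each of
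\[ m_1,\quad m_2,\quad P,\quad P^+(m_1),\quad P^-(m_2),\quad P^+(m_2), \]
and by the residues of $m_1,\sigma(m_1),m_2,\sigma(m_2),P$ modulo $e$. There are $\mathcal L^{O(1)}$ classes. Keep those in which the intervals force \eqref{eq:cross} and the residues force $e\mid s(n)$. An $n$ with $e\mid s(n)$ is lost only if $n>x/(1+\epsilon)^3$, or if $n$ has prime factors $p<p'\le(1+\epsilon)p$. There are $O(\epsilon xL)$ such $n$.

Each class that we keep is a product set $\mathcal M_1\times\mathcal M_2\times\mathcal P$. Here $\mathcal M_j\subset(x^{1/4},M_j]$, the set $\mathcal P$ consists of the primes in one class modulo $e$ in a subinterval of $(x^{1/(2u)},M_3]$, and $M_1M_2M_3\le x$. The function $\chi(\sigma(n))\overline\chi(n)$ is multiplicative. So by Lemma \ref{lem:char} and Cauchy--Schwarz, the contribution of the class to $\sum_{q>x^{1/(10u)}}|S(q,e)|/\phi(q)$ is
\[ \ll M_3\exp(-(\log x)^{9/10})\sqrt{\Gamma_1\Gamma_2}, \]
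where
\begin{align*} \Gamma_j&=\sum_{q\in\mathcal D_u}\frac1{\phi(q)}\sum_{\chi\bmod q}\Big|\sum_{a\in\mathcal M_j}\chi(\sigma(a))\overline\chi(a)\Big|^2\\ &\le\sum_{a,a'\le M_j}\#\{q\in\mathcal D_u:q\mid\sigma(a)a'-\sigma(a')a\}. \end{align*}
If $\sigma(a)a'-\sigma(a')a$ is nonzero, it has at most $2^{3T}$ divisors in $\mathcal D_u$. Wirsing \cite{Wir59} proved that $\sigma(a)/a=\alpha$ has at most $M^{O(1/\log_2M)}$ solutions $a\le M$, uniformly in $\alpha$. So the difference vanishes for at most $M_j^{1+o(1)}$ pairs, and
\[ \Gamma_j\le8^TM_j^2+x^{1/100}M_j^{1+o(1)}\ll8^TM_j^2. \]
Summing over the classes and over $e$, the large conductors contribute
\[ \ll x\mathcal L^{O(1)}\exp(-(\log x)^{9/10}) \]
to \eqref{eq:goal}. This is negligible, which proves Proposition \ref{prop:level} and with it Theorem \ref{thm:main}.

\section{Triperfect numbers: Proof of Theorem \ref{thm:local}}\label{sec:lower}
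The upper bound is Lemma \ref{lem:upper}. Since $\Pi_{k-6}(x)\asymp\Pi_k(x)$ when $k\asymp L$, it remains to prove that $N_k(x)\gg\Pi_{k-6}(x)$ for $7\le k\le KL$. The classical triperfect numbers
\begin{align*} \rho_3&=2^3\cdot3\cdot5,&\rho_4&=2^9\cdot3\cdot11\cdot31,\\ \rho_5&=2^{13}\cdot3\cdot11\cdot43\cdot127,&\rho_6&=2^8\cdot5\cdot7\cdot19\cdot37\cdot73 \end{align*}
satisfy $\sigma(\rho_j)=3\rho_j$, $\omega(\rho_j)=j$ and $\rho_j<10^{10}$. Let $Q_0$ be the product of the primes appearing here. Call $n$ \textsf{admissible} if $(n,Q_0)=1$ and $Q_0\mid\sigma(n)$. For such $n$ we have $s(\rho_jn)=\rho_j(3\sigma(n)-n)$, and the second factor is coprime to $Q_0$. Therefore
\[ \omega(s(\rho_jn))=j+\omega(3\sigma(n)-n)\qquad(j=3,4,5,6). \]
Put $h=k-7$. If $h+1\le\omega(3\sigma(n)-n)\le h+4$, one of these four values equals $k$. Each integer arises as $\rho_jn$ in at most four ways. So it suffices to prove that
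\begin{equation}\label{eq:four} \#\{\text{admissible }n\le x/10^{10}:\ h+1\le\omega(3\sigma(n)-n)\le h+4\}\gg x\varpi_L(h). \end{equation}

\begin{lem}\label{lem:products} Let $\mathcal P$ be a set of primes up to $v$ with $\sum_{p\in\mathcal P}1/p=\lambda+O(1)$, where $\lambda$ is large, and let $0\le j\le R\lambda$. Then the products $D\le v^{8R}$ of $j$ distinct primes from $\mathcal P$ satisfy $\sum1/D\gg\lambda^j/j!$.
\end{lem}

\begin{proof} Remove the primes up to $16R^2$, leaving a reciprocal sum $\lambda'=\lambda+O(1)$ with $j\le\frac32R\lambda'$. Draw $j$ primes independently, choosing $p$ with probability $1/(p\lambda')$. A repetition has probability at most $(j/\lambda')^2\sum_{p>16R^2}p^{-2}<\frac14$. The logarithm of the product has mean at most $j(\log v+O(1))/\lambda'\le2R\log v$, so the product exceeds $v^{8R}$ with probability at most $\frac14$. Hence $\sum1/D\ge\frac12(\lambda')^j/j!\gg\lambda^j/j!$.
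\end{proof}

We keep the notation of \S\ref{sec:small}, now with $v=x^{1/(800R)}$ and $\eta=0$. For $0\le i\le RL_0$, let $\mathcal M(i)$ be the set of $3$-regular $m\le x^{1/100}$ with $(m,Q_0)=1$, $\nu(m)=i$ and $\gamma(m)=0$. We claim that
\begin{equation}\label{eq:manym} \sum_{m\in\mathcal M(i)}\frac1m\gg\varpi_{L_0}(i)\log x. \end{equation}
By Lemma \ref{lem:products}, with probability $\gg\varpi_{L_0}(i)$ the $L^3$-smooth part of $\mm$ is a product of $i$ distinct primes up to $w$, none dividing $Q_0$. Independently, the rest of $\mm$ is at most $x^{1/200}$ with probability at least $\frac12$, since $\E[\log\mm]=\log v+O(1)$. When both events occur, $\mm\in\mathcal M(i)$ unless $\mm$ is not $3$-regular or $P^+(g(\mm))>L^3$. By Lemma \ref{lem:random}, these exceptions have probability $O(1/L)$, whereas $\varpi_{L_0}(i)\ge(\log L)^{-O(1)}$. Multiplying by $\mathcal Z\asymp\log x$ gives \eqref{eq:manym}.

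Let $m\in\mathcal M(i)$, where $i\le\min\{h,RL_0\}$. Put
\[ a=3\sigma(m)-m,\qquad b=3\sigma(m),\qquad N=\frac{x}{10^{10}m},\qquad z=x^{0.21}. \]
For each prime $P\in(N/2,N]$, the number $n=mP$ is admissible and $3\sigma(n)-n=aP+b$. Exactly $i$ primes divide both $a$ and $b$, namely the primes up to $w$ dividing $m$. A prime dividing just one of $a,b$ cannot divide $aP+b$, since $P>b$.

Let $\mathcal P$ be the set of primes up to $z$ not dividing $ab$, and let $\lambda=L-L_0$. By regularity, all members of $\mathcal P$ exceed $w$, and those up to $v$ have reciprocal sum $\lambda+O(1)$. Let $D\le x^{1/100}$ be a product of $h-i$ distinct primes from $\mathcal P$. We sift the values $aP+b$ divisible by $D$ by the remaining primes of $\mathcal P$, with density $1/(p-1)$ and level $x^{0.45}$. The lower bound function of the linear sieve is positive at $0.45/0.21>2$ \cite[Theorem 11.13 and \S12.1]{FI10}, and $\prod_{p\in\mathcal P}(1-\frac1{p-1})\gg\e^{-\lambda}$. So for a constant $c_1>0$, the number of $P$ that survive is at least
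\[ \frac{c_1N\e^{-\lambda}}{D\log x}-2\sum_{\substack{d\le x^{0.45}\\ Dd\text{ squarefree}}}E(N;Dd). \]
Different $D$ give disjoint sets of $P$. Sum over $D$, using Lemma \ref{lem:products} for the main terms and \eqref{eq:BV} for the remainders; note that $x^{0.46}\le N^{0.47}$. We obtain
\[ \gg\frac{x}{m\log x}\varpi_\lambda(h-i) \]
primes $P$ for which $aP+b$ has exactly $h$ distinct prime factors up to $z$.

Since $aP+b\ll x\log x$ and $z^5=x^{1.05}$, at most four prime factors of $aP+b$ exceed $z$. If there are none, then $aP+b$ is composed of $h$ primes determined by $m$ and $D$, which leaves at most $(3\log x)^h=x^{o(1)}$ possibilities for $P$. Over all $m$ and $D$, this excludes only $x^{1/50+o(1)}$ values of $n$. By \eqref{eq:manym}, the left side of \eqref{eq:four} is therefore
\[ \gg x\sum_{i\le\min\{h,RL_0\}}\varpi_{L_0}(i)\varpi_{L-L_0}(h-i)=x\varpi_L(h)\,\Prob(S\le RL_0), \]
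where $S$ is binomial with parameters $h$ and $L_0/L$. As $\E[S]\le KL_0=RL_0/4$, this probability is at least $\frac34$. This proves \eqref{eq:four}, and so Theorem \ref{thm:local}.

\end{document}
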